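\documentclass[11pt,twoside,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,indentfirst}
\allowdisplaybreaks

\def\rn{{\mathbb R^n}}
\def\zz{{\mathbb Z}}
\def\nn{{\mathbb N}}
\def\cs{{\mathcal S}}
\def\cp{{\mathcal P}}
\def\cm{{\mathcal M}}
\def\cy{{\mathcal Y}}
\def\cz{{\mathcal Z}}
\def\ca{{\mathfrak C_\alpha}}
\def\ls{\lesssim}
\def\la{\langle}
\def\ra{\rangle}
\def\one{{\mathbf 1}}
\def\BMO{{\mathrm{BMO}}}
\def\bmo{{\mathrm{bmo}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Exact Factorization and Optimal Target Spaces for Products
Related to (Local) Hardy Spaces and Their Dual Spaces
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 42B30;
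Secondary 42B35, 46E30.
\endgraf {\it Key words and phrases.} (local) Hardy space, BMO, Lipschitz space,
factorization, bilinear decomposition, atom.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small{\bf Abstract}\quad
Let $p\in(0,1)$ and $\alpha:=1/p-1$. This article determines, in every dimension,
which distributions are products of an element of a Hardy space and an element of
its dual. Writing $X\cdot Y$ for the set of single products, we prove that
$h^p\cdot\Lambda_{n\alpha}=H^p\cdot\Lambda_{n\alpha}=h^p$,
$h^1\cdot\bmo=H^1\cdot\bmo=L^1+H_*^\Phi$ and $H^1\cdot\BMO=L^1+H^{\log}$,
with equivalent quasi-norms. The first two identities improve the bilinear
decompositions of Yang, Yuan and Zhang and settle their questions on the smallest
target space. The third answers the surjectivity question that goes back to Bonami,
Iwaniec, Jones and Zinsmeister; for $n\ge2$, only a representation by infinite sums
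of products was known. We also identify the linear span of $H^p\cdot\ca$, where
$\ca$ is the Campanato space. It consists of single products when
$n\alpha\notin\nn$, but not in general.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}\label{s1}

The product of a function in $H^1(\rn)$ and a function in $\BMO(\rn)$ need not be
locally integrable, but Bonami, Iwaniec, Jones and Zinsmeister \cite{BIJZ} gave it
a meaning as a distribution. For two spaces $X$ and $Y$, let
$X\cdot Y:=\{f\times g:\ f\in X,\ g\in Y\}$ be the set of such products; no sums are
taken. Improving on \cite{BIJZ}, Bonami, Grellier and Ky \cite{BGK} obtained a
bilinear decomposition which gives
\begin{equation}\label{bgk}
H^1\cdot\BMO\subset L^1+H^{\log}.
\end{equation}
It is natural to ask whether equality holds. This surjectivity question was raised
in \cite{BIJZ} for a larger target, and in \cite{BFGK} for \eqref{bgk}. When $n=1$,
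the holomorphic factorization of Bonami and Ky \cite{BK} writes each real element of
$H^{\log}$ as a sum of two products. When $n\ge2$, Bonami, Feuto, Grellier and Ky
\cite{BFGK} wrote each element of $L^1+H^{\log}$ as an infinite sum of products.
Since $H^{\log}$ is not locally convex, this does not show that $H^{\log}$ is
contained in every linear space containing the products. For $p\in(0,1)$ and
$\alpha:=1/p-1$, Bonami et al. \cite{BCK} proved the analogue
$H^p\cdot\ca\subset L^1+H^{\phi_p}$ of \eqref{bgk}.

The local theory began with Bonami and Feuto \cite{BF} and Cao, Ky and Yang
\cite{CKY}, who gave, respectively, a linear and a bilinear decomposition of the form
\begin{equation}\label{cky}
h^1\cdot\bmo\subset L^1+h_*^\Phi.
\end{equation}
Yang, Yuan and Zhang \cite[Theorems 4.13, 4.31 and 4.41]{YYZ} then established the
bilinear decompositions
\begin{equation}\label{yyz}
h^p\cdot\Lambda_{n\alpha}\subset L^1+h^{\Phi_p},\quad
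H^p\cdot\Lambda_{n\alpha}\subset L^1+H^{\Phi_p},\quad
H^1\cdot\bmo\subset L^1+H_*^\Phi,
\end{equation}
where $h^{\Phi_p}=h^1+h^p$ and $H^{\Phi_p}=H^1+H^p$. Their sharpness statements
concern dual spaces: a smaller admissible target has the same bounded elements in
its dual. This is also the meaning of optimality in the recent work of Zhuang and
Fang \cite{ZF}. Whether the three targets in \eqref{yyz} are the smallest possible
was left open in \cite[Remarks 4.15, 4.32 and 4.42]{YYZ}.

In this article, we replace these inclusions by identities. For every $n\in\nn$,
we prove that
\begin{align}
h^p\cdot\Lambda_{n\alpha}&=H^p\cdot\Lambda_{n\alpha}=h^p,\label{r1}\\
h^1\cdot\bmo&=H^1\cdot\bmo=L^1+h_*^\Phi=L^1+H_*^\Phi,\label{r2}\\
H^1\cdot\BMO&=L^1+H^{\log},\label{r3}
\end{align}
with control of the quasi-norms of the factors (see Theorems \ref{T1} and \ref{T2}
below). Thus each element of a right-hand side is \emph{one} product; in particular,
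these sets of products are linear spaces. In the first two bilinear decompositions
in \eqref{yyz}, the target can be reduced to $H^p$. We also show that the span of
$H^p\cdot\ca$ is the sum of a Herz space and a weighted Hardy space. One product
suffices when $n\alpha\notin\nn$, and $n+3$ products suffice when $n\alpha\in\nn$
(see Theorem \ref{T3} below). In the latter case one product is not enough if $n=1$
(see Proposition \ref{P} below); we do not decide whether it is enough if $n\ge2$.

The inclusion $h^p\cdot\Lambda_{n\alpha}\subset h^p$ is the easy part. It combines
the splitting of an atom times a function used in \cite{BIJZ,BF} with Kolmogorov's
inequality. For H\"older exponents larger than $n\alpha$ it is classical
\cite[Section 4.2.2]{Tr}, and the endpoint may be known to specialists. The main
work lies in the factorizations. For $p<1$, we divide by a generic translate of a
fixed function with isolated zeros, and restore the vanishing moments by point
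masses placed at the zeros. For $p=1$, we divide by the logarithm $g$ of a maximal
function. The use of the Coifman--Rochberg theorem \cite{CR} to produce the BMO
factor comes from the holomorphic theory \cite{BIJZ,BK}. In the real setting,
division destroys the cancellation of the atoms. We observe that the resulting error
is smaller by a second factor $g$, so that Stein's $L\log L$ theorem \cite{St}
applies to it; see \cite{BGS} for a global form of that theorem. A bounded change of
both factors then removes the remaining mean values.

The rest of the article is arranged in four sections. Section \ref{s2} collects the
spaces and the known results that we use. Section \ref{s3} contains the division
lemmas for $p<1$. The factorization theorems are proved in Section \ref{s4}, and
Section \ref{s5} applies them to optimal targets and div-curl estimates.

We close with some notation. All spaces are over $\rn$. Given $p\in(0,1]$, we always
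put
$$\alpha:=1/p-1,\qquad s:=n\alpha,\qquad d:=\lfloor s\rfloor,$$
so that $(n+s)p=n$. The polynomials of degree at most $d$ form the space $\cp_d$.
A ball $B$ has center $c_B$ and radius $r_B$, and $R_B:=1+|c_B|+r_B$. We write $g_B$
for the mean of $g$ on $B$, $\cm$ for the Hardy--Littlewood maximal operator,
$\delta_y$ for the unit mass at $y$, and $\phi_t:=t^{-n}\phi(\cdot/t)$. Let
$Q_k:=k+[0,1)^n$ for $k\in\zz^n$, $A_0:=B(0,1)$ and
$A_j:=B(0,2^j)\setminus B(0,2^{j-1})$ for $j\in\nn$. Unless otherwise stated, the
constants in $\ls$ and $\sim$ depend only on $n$, $p$ and fixed auxiliary functions.

\section{Hardy-type spaces, their dual spaces and products}\label{s2}

This section fixes the definitions and states the results quoted later. For
$t\ge0$, let
$$\Phi(t):=\frac t{\log(e+t)},\qquad
\theta(x,t):=\frac t{\log(e+|x|)+\log(e+t)}.$$
Both are increasing and subadditive in $t$, and at most $t$. The spaces $L^\Phi$ and
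$L^\theta$ carry the Luxemburg quasi-norms, and
$\|u\|_{L_*^\Phi}:=\sum_{k}\|u\one_{Q_k}\|_{L^\Phi}$. For $p\in(0,1)$, let
$\ell(t):=1$ if $s\notin\nn$ and $\ell(t):=\log(e+t^2)$ if $s\in\nn$, and put
$$W_p(x):=[(1+|x|)^s\ell(|x|)]^{-p},\qquad \omega(B):=R_B^s\,\ell(R_B).$$
Since $sp<n$, we have $\int_BW_p\sim|B|\,\omega(B)^{-p}$, and $W_p$ is an $A_1$ weight.

\begin{definition}
Fix $0\le\varphi\in C_{\rm c}^\infty(B(0,1))$ with $\int\varphi=1$. For $f\in\cs'$, let
$M(f):=\sup_{t>0}|f*\varphi_t|$ and $m(f):=\sup_{0<t<1}|f*\varphi_t|$.
\begin{itemize}
\item[(i)] The quasi-norms of $f$ in $H^p$, $H^p_{W_p}$, $H^{\log}$ and $H_*^\Phi$ are
those of $M(f)$ in $L^p$, $L^p(W_p\,dx)$, $L^\theta$ and $L_*^\Phi$, respectively.
Using $m(f)$ instead defines $h^p$ and $h_*^\Phi$.
\item[(ii)] The \emph{Herz space} $K^p\subset L^1$ is given by
$\|u\|_{K^p}^p:=\sum_{j\ge0}\|u\one_{A_j}\|_{L^1}^p$.
\end{itemize}
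\end{definition}

Sums of spaces carry the usual infimum quasi-norms. Of the spaces $h^{\Phi_p}$,
$H^{\Phi_p}$ and $H^{\phi_p}$, we need only the following descriptions
(\cite[Theorems 5.5 and 5.8]{YYZ} and \cite[Theorem 1.2]{CLYY}):
\begin{equation}\label{sums}
h^{\Phi_p}=h^1+h^p,\qquad H^{\Phi_p}=H^1+H^p,\qquad H^{\phi_p}=H^1+H^p_{W_p}.
\end{equation}

\begin{definition}
Let $p\in(0,1]$, and let $P_Bg$ be the orthogonal projection of $g$ onto $\cp_d$ on
$B$. The \emph{Campanato space} $\ca$ is defined by
$$\|g\|_{\ca}:=\sup_B|B|^{-1-\alpha}\int_B|g-P_Bg|<\infty.$$
Its elements are functions, not classes, and we use the norm
$\|g\|_{\mathfrak C_\alpha^+}:=\|g\|_{\ca}+\int_{Q_0}|g|$ in all factorizations. Let
$\BMO:=\mathfrak C_0$ and $\|g\|_{\bmo}:=\|g\|_{\BMO}+\sup_k\int_{Q_k}|g|$. For $p<1$,
the \emph{inhomogeneous Lipschitz space} is $\Lambda_s:=L^\infty\cap\ca$, with the sum
of the two norms.
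\end{definition}

The dual of $h^p$ is $\Lambda_s$ for $p<1$ and $\bmo$ for $p=1$ \cite{Go}. Let $p<1$.
The space $\Lambda_s$ is the usual H\"older--Zygmund algebra, and its elements have
continuous derivatives of all orders less than $s$. Moreover (see
\cite[Chapter III]{GR}),
\begin{equation}\label{camp}
\sup_B|g-P_Bg|\ls r_B^s\|g\|_{\ca},\qquad \sup_B|P_Bg|\ls\sup_B|g|.
\end{equation}
Hence the coefficient of $x^\beta$ in $P_{B(0,2^{j+1})}g-P_{B(0,2^j)}g$ is
$O(2^{j(s-|\beta|)}\|g\|_{\ca})$. Summing over $j\ge0$ gives
\begin{equation}\label{grow}
\sup_B|g|\ls\omega(B)\|g\|_{\mathfrak C_\alpha^+}.
\end{equation}
Any $g$ which is smooth off the origin and satisfies
\begin{equation}\label{crit}
|\partial^\beta g(x)|\ls|x|^{s-|\beta|},\qquad |\beta|\le d+1,
\end{equation}
belongs to $\ca$. Indeed, one uses Taylor's formula if $2r_B\le|c_B|$, and the bound
$|g|\ls r_B^s$ on $B$ otherwise.

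A \emph{$p$-atom} on a ball $B$ is a function $a$ with $|a|\le|B|^{-1/p}\one_B$ whose
moments vanish up to order $2d$. For a \emph{local $p$-atom}, the moment conditions
are imposed only when $|B|<1$. In the next lemma, (i) is classical \cite{GR,Go}, (ii)
and (iii) are cases of \cite[Theorem 3.1]{Ky}, and (iv) is contained in
\cite[Theorem 2.18]{ZYY}.

\begin{lemma}\label{atom}
\begin{itemize}
\item[\rm(i)] Let $p\in(0,1]$. Each $F\in H^p$ {\rm[}resp., $h^p${\rm]} is a convergent
sum $\sum_j\lambda_ja_j$ of $p$-atoms {\rm[}resp., local $p$-atoms{\rm]}, with
$\sum_j|\lambda_j|^p\ls\|F\|^p$. Conversely, atoms have bounded quasi-norms, and for
this it is enough that the moments vanish up to order $d$.
\item[\rm(ii)] For $p<1$, both assertions hold for $H^p_{W_p}$, with the functions
$\omega(B)a$, where $a$ is a $p$-atom on $B$, in place of atoms.
\item[\rm(iii)] If $\|F\|_{H^{\log}}\le1$, then $F=\sum_jb_j$ in $\cs'$, where
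$\int b_j=0$, $|b_j|\le\lambda_j\one_{B_j}$ for balls $B_j$, and
$\sum_j\int_{B_j}\theta(x,\lambda_j)\,dx\ls1$.
\item[\rm(iv)] If $\|F\|_{h_*^\Phi}\le1$, then $F=\sum_jb_j$ in $\cs'$, where
$|b_j|\le\lambda_j\one_{B_j}$ for cubes $B_j$ with sides parallel to the axes,
$\int b_j=0$ whenever $|B_j|<1$, and $\|\sum_j\lambda_j\one_{B_j}\|_{L_*^\Phi}\ls1$.
\end{itemize}
\end{lemma}

Multiplication by $\phi\in\cs$ maps $\ca$ into $\ca$ \cite{NY,BCK}. As $\phi$ decays
rapidly, it in fact maps $\ca$ into $(h^p)^*$, with norm bounded by a Schwartz
seminorm of $\phi$. For $f\in h^p$ and $g\in\ca$, the \emph{product}
$f\times g\in\cs'$ is therefore defined by
$$\la f\times g,\phi\ra:=\la f,\phi g\ra .$$
It is bilinear and continuous in $f$, and it agrees with the products in
\cite{BIJZ,BGK,BCK,YYZ}. We say that $X\cdot Y=Z$ \emph{with equivalent quasi-norms}
if the sets coincide and $\|F\|_Z\sim\inf\{\|f\|_X\|g\|_Y:\ F=f\times g\}$.

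The inclusions \eqref{bgk}, \eqref{cky} and $H^1\cdot\bmo\subset L^1+H_*^\Phi$ hold
with the estimate $\|f\times g\|\ls\|f\|\,\|g\|$ in the corresponding quasi-norms; see
\cite[Theorem 1.1]{BGK}, \cite[Theorem 1.1(ii)]{CKY} and \cite[Theorem 4.41]{YYZ}.

\begin{lemma}\label{cons}
Let $f\in h^p$ and $g\in\ca$. Then $f\times g$ is the ordinary product $fg$ in each of
the following cases:
\begin{itemize}
\item[\rm(i)] $p=1$ and $fg\in L^1$;
\item[\rm(ii)] $p<1$ and $f$ is the sum of a compactly supported integrable function
and finitely many terms $c\,\partial^\beta\delta_y$ with $|\beta|<s$.
\end{itemize}
\end{lemma}

\begin{proof}
Since the atoms span a dense subspace of $h^p$,
\begin{equation}\label{weak}
\la f,h_\nu\ra\to\la f,h\ra\quad\text{if $\{h_\nu\}$ is bounded in $(h^p)^*$ and
$h_\nu\to h$ in $L^1_{\rm loc}$.}
\end{equation}
Let $h:=\phi g$ with $\phi\in C_{\rm c}^\infty$. For (i), truncate the real and
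imaginary parts of $h$ at height $\nu$ and use dominated convergence. For (ii), take
$h_\nu:=h*\varphi_{1/\nu}$, whose derivatives of order less than $s$ converge
uniformly to those of $h$.
\end{proof}

\section{Division by functions with isolated zeros when $p\in(0,1)$}\label{s3}

Throughout this section $p\in(0,1)$. We first estimate some elementary
distributions, and then use them to divide atoms.

\begin{lemma}\label{elem}
\begin{itemize}
\item[\rm(i)] If $v\in L^1$ is supported in a ball of measure less than $1$, then
$\|v\|_{h^p}\ls\|v\|_{L^1}$.
\item[\rm(ii)] Let $\mu=v+\sum_{l=1}^Nc_l\partial^{\beta_l}\delta_{y_l}$, where
$|\beta_l|<s$, and where the support of $v\in L^1$ and the points $y_l$ lie in a closed
ball of radius $t$. If $\mu$ annihilates $\cp_d$, then
$$\|\mu\|_{H^p}\le C_{(N)}\Big(t^s\|v\|_{L^1}+\sum_lt^{s-|\beta_l|}|c_l|\Big).$$
\end{itemize}
\end{lemma}

\begin{proof}
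Kolmogorov's inequality states that
$\int_E(\cm v)^p\ls|E|^{1-p}\|v\|_{L^1}^p$. In (i), $m(v)\ls\cm v$ and $m(v)$ is
supported in a ball of bounded radius, so (i) follows.

Both sides of (ii) scale in the same way. We may thus assume that the ball is the unit
ball and that the expression in parentheses equals $1$. On $B(0,2)$, we use
Kolmogorov's inequality and the bound
$M(\partial^\beta\delta_y)(x)\ls|x-y|^{-n-|\beta|}$, noting that $(n+|\beta|)p<n$. For
$|x|\ge2$, we have $\mu*\varphi_\tau(x)=0$ unless $\tau\ge|x|/2$. Subtracting the Taylor
polynomial of degree $d$ of $\varphi_\tau(x-\cdot)$ at the origin gives
$M(\mu)(x)\ls|x|^{-n-d-1}$. Since $(n+d+1)p>n$, this proves (ii).
\end{proof}

We shall use the following fact from linear algebra and scaling. Let $\mathcal E$ be a
fixed finite set on which no nonzero element of $\cp_d$ vanishes identically. For each
$\tau>0$, any linear functional $\mu$ on $\cp_d$ is represented by a measure on
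$\tau\mathcal E$ with total variation
\begin{equation}\label{interp}
\ls\max_{|\beta|\le d}\tau^{-|\beta|}|\la\mu,x^\beta\ra|.
\end{equation}

We work with a divisor $G$ and its zero set $\cz$ in one of two settings.
\begin{itemize}
\item[(A)] $\cz:=\zz^n$. If $n=1$, let $\gamma:=\lceil s\rceil$ and
$G(x):=\sin^\gamma(\pi x)$. If $n\ge2$, let $\gamma:=2\lceil s/2\rceil$ and
$G(x):=[\sum_i\sin^2(\pi x_i)]^{\gamma/2}$. Then $s\le\gamma<n+s$, so we can fix
$\kappa\in(\gamma p,n)$.
\item[(B)] $s\notin\nn$, $\cz:=\{0\}$, $G(x):=|x|^s$, $\gamma:=s$ and $\kappa:=sp<n$.
\end{itemize}
In (A), $G$ is a trigonometric polynomial. In (B), $G\in\ca$ by \eqref{crit}. Let
$\rho(x):=\operatorname{dist}(x,\cz)$. In both settings,
$$|G|\sim\rho^\gamma,\qquad |\partial^\beta(1/G)|\ls\rho^{-\gamma-|\beta|}\quad
(|\beta|\le d+1),$$
and the derivatives of $G$ of order less than $s$ vanish on $\cz$. For $z\in\cz$,
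define the \emph{cell} $D_z:=z+[-1/2,1/2)^n$ in (A) and $D_0:=\rn$ in (B). For
$\nu\in\zz$, define the \emph{shell}
$E_{z,\nu}:=\{x\in D_z:\ 2^{\nu-1}\le|x-z|<2^\nu\}$. In (A), the function $\rho$ is
bounded, and nonempty shells have $2^\nu\ls1$.

\begin{lemma}\label{div1}
Let $u\in L^1$ satisfy
$\Sigma(u):=\sum_{z,\nu}2^{\nu(sp-\kappa)}\|u\one_{E_{z,\nu}}\|_{L^1}^p<\infty$.
Then there exists an $f\in H^p$ with $f\times G=u$ and $\|f\|_{H^p}^p\ls\Sigma(u)$.
\end{lemma}

\begin{proof}
Since $\|\cdot\|_{H^p}^p$ is subadditive and the product is continuous, we may assume
that $u$ is supported in one shell $E_{0,\nu}$. Put $t:=2^\nu$, $v:=u/G$ and
$$\mu:=v-\sum_{|\beta|<s}\frac{(-1)^{|\beta|}}{\beta!}
\Big(\int v(x)x^\beta\,dx\Big)\partial^\beta\delta_0 .$$
Then $\|v\|_{L^1}\ls t^{-\gamma}\|u\|_{L^1}$, and $\mu$ annihilates the polynomials of
degree less than $s$. If $s\notin\nn$, let $f:=\mu$. Lemma \ref{elem}(ii) gives
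$\|f\|_{H^p}^p\ls t^{(s-\gamma)p}\|u\|_{L^1}^p\ls t^{sp-\kappa}\|u\|_{L^1}^p$.

Let $s\in\nn$, so that we are in (A). The moments of order $s$ of $\mu$ are at most
$t^s\|v\|_{L^1}$. By \eqref{interp}, for each $j\in\zz$ there is a measure $\sigma_j$ on
$2^j\{0,\ldots,s\}^n$ which agrees with $\mu$ on $\cp_s$ and has total variation
$\ls2^{-js}t^s\|v\|_{L^1}$. With $\nu_0:=\min\{\nu,0\}$, let
$$f:=\mu-\sigma_0=(\mu-\sigma_{\nu_0})+\sum_{j=\nu_0}^{-1}(\sigma_j-\sigma_{j+1}).$$
By Lemma \ref{elem}(ii), each bracket has $H^p$ quasi-norm $\ls t^s\|v\|_{L^1}$. Since
$\kappa>\gamma p$,
$$\|f\|_{H^p}^p\ls(1+|\nu|)t^{(s-\gamma)p}\|u\|_{L^1}^p\ls t^{sp-\kappa}\|u\|_{L^1}^p.$$

In either case, $f-v$ consists of point masses on $\cz$ and their derivatives of order
less than $s$. These are annihilated by $G$, so Lemma \ref{cons}(ii) gives
$f\times G=vG=u$.
\end{proof}

\begin{proposition}\label{div2}
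Let $a$ be a local $p$-atom in {\rm(A)}, or a $p$-atom in {\rm(B)}, on $B=B(c,r)$. Then
there exists an $f\in H^p$ with $f\times G=a$ and
$$\|f\|_{H^p}^p\ls\rho(c)^{-\kappa}\ \text{ in {\rm(A)}},\qquad
\|f\|_{H^p}^p\ls(|c|+r)^{-sp}\ \text{ in {\rm(B)}}.$$
\end{proposition}

\begin{proof}
Suppose first that $a$ satisfies the moment conditions and that
$2r\le\rho_0:=\rho(c)$. Let $P$ be the Taylor polynomial of degree $d$ of $1/G$ at $c$.
On $B$ we have $|P|\ls\rho_0^{-\gamma}$ and
$|1-PG|\ls(r/\rho_0)^{d+1}\le(r/\rho_0)^s$. Write
$$a=(aP)G+u,\qquad u:=a(1-PG).$$
The moments of $aP$ vanish up to order $d$, so
$\|aP\|_{H^p}^p\ls\rho_0^{-\gamma p}\ls\rho_0^{-\kappa}$. Also
$\|u\|_{L^1}\ls\rho_0^{-s}$, and $B$ meets a bounded number of shells, all with
$2^\nu\sim\rho_0$. Thus $\Sigma(u)\ls\rho_0^{-\kappa}$, and Lemma \ref{div1} gives the
assertion.

In the other cases, we apply Lemma \ref{div1} to $a$ itself. A shell $E_{z,\nu}$
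contributes at most $C|B|^{-1}2^{\nu(n-\kappa)}$ to $\Sigma(a)$. If we are in (A) and
$|B|\ge1$, then $B$ meets $O(|B|)$ cells, and hence
$\Sigma(a)\ls1\ls\rho(c)^{-\kappa}$. Otherwise $\rho(c)<2r$, and $B$ meets $O(1)$ cells
and only shells with $2^\nu\ls r$. Hence
$\Sigma(a)\ls r^{-\kappa}\ls[\rho(c)+r]^{-\kappa}$, which completes the proof.
\end{proof}

\section{Factorizations}\label{s4}

We now prove \eqref{r1}, \eqref{r2} and \eqref{r3}, and then turn to $H^p\cdot\ca$.

\subsection{Factorization of $h^p$ with $p\in(0,1)$}

The following theorem improves \cite[Theorems 4.13 and 4.31]{YYZ}.

\begin{theorem}\label{T1}
Let $p\in(0,1)$ and $\alpha:=1/p-1$.
\begin{itemize}
\item[\rm(i)] $h^p\cdot\Lambda_{n\alpha}=H^p\cdot\Lambda_{n\alpha}=h^p$ with equivalent
quasi-norms.
\item[\rm(ii)] There exist bounded bilinear operators
$$S:\ h^p\times\Lambda_{n\alpha}\to L^p\cap L^\infty\subset L^1,\qquad
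T:\ h^p\times\Lambda_{n\alpha}\to H^p$$
such that $f\times g=S(f,g)+T(f,g)$ in $\cs'$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\|g\|_{\Lambda_s}\le1$ and let $a$ be a local $p$-atom on $B$. If $|B|\ge1$, then
$ag$ is again a local $p$-atom. If $|B|<1$, write $ag=aP_Bg+a(g-P_Bg)$. By
\eqref{camp}, the first term is a bounded multiple of an atom with vanishing moments
up to order $d$. The second has $L^1$ norm $\ls|B|^{1-1/p}r_B^s\sim1$. Lemmas
\ref{atom}(i) and \ref{elem}(i) give $\|ag\|_{h^p}\ls1$, and therefore
\begin{equation}\label{mult}
\|f\times g\|_{h^p}\ls\|f\|_{h^p}\|g\|_{\Lambda_s}.
\end{equation}

Conversely, let $F=\sum_j\lambda_ja_j\in h^p$ be as in Lemma \ref{atom}(i), with $a_j$
supported in a ball centered at $c_j$. We use setting (A). Since $\rho$ is periodic and
$\kappa<n$,
$$\int_{Q_0}\sum_j|\lambda_j|^p\rho(c_j-y)^{-\kappa}\,dy\ls\|F\|_{h^p}^p.$$
Choose a point $y$ at which the integrand does not exceed its mean, and let
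$g:=G(\cdot-y)$. After a translation, Proposition \ref{div2} provides $f_j\in H^p$ with
$f_j\times g=a_j$ and $\|f_j\|_{H^p}^p\ls\rho(c_j-y)^{-\kappa}$. Then
$f:=\sum_j\lambda_jf_j$ converges in $H^p$, $f\times g=F$ and
$\|f\|_{H^p}\|g\|_{\Lambda_s}\ls\|F\|_{h^p}$. As $H^p\subset h^p$, this proves (i).

For (ii), fix $\psi\in\cs$ with $\widehat\psi=1$ near the origin. By
\cite[Lemma 4]{Go}, $\|F-\psi*F\|_{H^p}\ls\|F\|_{h^p}$. Moreover, $|\psi*F(x)|$ is
controlled by the infimum over $B(x,1)$ of the local grand maximal function of $F$, so
$\|\psi*F\|_{L^p}+\|\psi*F\|_{L^\infty}\ls\|F\|_{h^p}$. In view of \eqref{mult}, we may
take $S(f,g):=\psi*(f\times g)$ and $T(f,g):=f\times g-S(f,g)$.
\end{proof}

\subsection{Factorizations of $L^1+h_*^\Phi$ and $L^1+H^{\log}$}

In this subsection $p=1$. We need three lemmas. The first produces the BMO factor.

\begin{lemma}\label{major}
Let $w\ge0$ and $\sup_k\int_{Q_k}w\le C_0$. Then there exists a function
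$g\ge\log(e+w)$ with $\|g\|_{\bmo}\le C_{(C_0)}$.
\end{lemma}

\begin{proof}
Let $g:=\log\cm(e+w)$. On $Q_k$, we have $\cm(e+w)\le C+\cm(w\one_{3Q_k})$. Thus
$\cm(e+w)$ is finite almost everywhere, and Kolmogorov's inequality gives
$\int_{Q_k}g\le2\int_{Q_k}[\cm(e+w)]^{1/2}\le C$. By \cite{CR}, the logarithm of a
maximal function which is finite almost everywhere has BMO seminorm bounded by a
constant depending only on $n$.
\end{proof}

The second lemma carries out the division. We recall that, for any $\sigma>0$,
\begin{equation}\label{stein}
\|(v-v_{Q_k})\one_{Q_k}\|_{H^1}\ls\sigma+\int_{Q_k}|v|\log(e+|v|/\sigma).
\end{equation}
Indeed, by homogeneity one may take $\sigma=1$. Near $Q_k$, the estimate is the
$L\log L$ inequality for $\cm$ \cite{St}. Away from $Q_k$, the vanishing mean bounds the
radial maximal function by $C|x-k|^{-n-1}\int_{Q_k}|v|$.

\begin{lemma}\label{div3}
Let $F=u+\sum_jb_j$ in $\cs'$, where $u\in L^1$, $\int b_j=0$ and
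$|b_j|\le\lambda_j\one_{B_j}$ for balls or cubes $B_j$. Put
$U:=|u|+\sum_j\lambda_j\one_{B_j}$. Assume that a function $g\ge1$ and positive numbers
$\sigma_k$, $k\in\zz^n$, satisfy
\begin{equation}\label{hyp}
\|u\|_{L^1}+\|g\|_{\BMO}+\int\frac Ug+\sum_k\sigma_k\le C_0,\qquad
\log\Big(e+\frac U{\sigma_k}\Big)\le C_0\,g\ \text{ on }Q_k.
\end{equation}
Then there exist $f_1\in H^1$ and numbers $\mu_k$ with
$$\|f_1\|_{H^1}+\sum_k|\mu_k|\operatorname*{ess\,inf}_{Q_k}g\le C_{(C_0)}$$
such that $f_0:=f_1+\sum_k\mu_k\one_{Q_k}\in h^1$ satisfies $f_0\times g=F$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $C_0$. Write $g_j:=g_{B_j}$. Since $g\ge1$, we
have $g_j/g\le1+|g-g_j|$, and hence
\begin{equation}\label{recip}
\frac1g\le\frac{1+|g-g_j|}{g_j},\qquad
\Big|\frac1g-\frac1{g_j}\Big|\le\frac{(1+|g-g_j|)^2}{g_j^2}.
\end{equation}
Let $\tau_j$ be the mean of $b_j/g$ on $B_j$, and let
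$a_j:=b_j/g-\tau_j\one_{B_j}$. Since $\int b_j=0$, the number $\tau_j$ is also the mean
of $b_j(1/g-1/g_j)$. From \eqref{recip} and the John--Nirenberg inequality, we obtain
$$\|a_j\|_{L^2}\ls\frac{\lambda_j|B_j|^{1/2}}{g_j},\qquad
|\tau_j|\ls\frac{\lambda_j}{g_j^2}.$$
Also $|\tau_j|\le\lambda_j$. By Jensen's inequality,
$$\sum_j\frac{\lambda_j|B_j|}{g_j}\le\sum_j\lambda_j\int_{B_j}\frac1g
\le\int\frac Ug\ls1 .$$
Each $a_j$ has mean zero and is supported in $B_j$, so it is a multiple of an
$L^2$-atom. It follows that $\sum_j\|a_j\|_{H^1}\ls1$.

Now let $v:=u/g+\sum_j\tau_j\one_{B_j}$. Then $|v|\le U$, and the square in the
estimate of $\tau_j$ gives
$$\int|v|g\le\|u\|_{L^1}+\sum_j|\tau_j|\,g_j|B_j|
\ls1+\sum_j\frac{\lambda_j|B_j|}{g_j}\ls1 .$$
Put $\mu_k:=v_{Q_k}$. Then
$\sum_k|\mu_k|\operatorname{ess\,inf}_{Q_k}g\le\int|v|g\ls1$. By \eqref{stein} and
\eqref{hyp},
$$\sum_k\|(v-\mu_k)\one_{Q_k}\|_{H^1}\ls\sum_k\sigma_k+\int|v|g\ls1 .$$
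Thus $f_1:=\sum_ja_j+\sum_k(v-\mu_k)\one_{Q_k}$ satisfies the required bound. Moreover,
$v\in h^1$ and $f_0=\sum_ja_j+v$ in $h^1$. By Lemma \ref{cons}(i) and the continuity of
the product,
$$f_0\times g=\sum_ja_jg+vg=u+\sum_j(a_j+\tau_j\one_{B_j})g=u+\sum_jb_j=F.\qedhere$$
\end{proof}

The third lemma changes the mean of one factor and leaves the product unchanged.

\begin{lemma}\label{surg}
Let $Q$ be a unit cube, $f,g\in L^1(Q)$ and $\mu\in\mathbb C$. Then there exist
functions $\xi$ and $\eta$, vanishing outside $Q$, such that $\int\xi=-\mu$,
$(f+\xi)(g+\eta)=fg$ on $Q$, and
$$\|\xi\|_{L^\infty}\le12\Big(|\mu|+\int_Q|f|\Big),\qquad
\|\eta\|_{L^\infty}\le12\int_Q|g|.$$
\end{lemma}

\begin{proof}
Let $\tau:=|\mu|+\int_Q|f|$. If $\tau=0$, take $\xi=\eta=0$. Otherwise, the set
$E:=\{x\in Q:\ |f(x)|\le4\tau,\ |g(x)|\le4\int_Q|g|\}$ has measure at least $1/2$.
Choose a measurable $\varepsilon:E\to\{-1,1\}$ with $\int_E\varepsilon=0$. Define
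$$\xi:=10\tau\varepsilon-\frac\mu{|E|},\qquad \eta:=-\frac{\xi g}{f+\xi}\qquad\text{on }E,$$
and $\xi=\eta=0$ elsewhere. On $E$ we have $8\tau\le|\xi|\le12\tau$ and
$|f+\xi|\ge4\tau$, so $|\eta|\le3|g|$. All the assertions follow.
\end{proof}

\begin{theorem}\label{T2}
For every $n\in\nn$, the following identities hold with equivalent quasi-norms:
\begin{itemize}
\item[\rm(i)] $h^1\cdot\bmo=H^1\cdot\bmo=L^1+h_*^\Phi=L^1+H_*^\Phi$;
\item[\rm(ii)] $H^1\cdot\BMO=L^1+H^{\log}$.
\end{itemize}
\end{theorem}

\begin{proof}
We have $H^1\subset h^1$ and $H_*^\Phi\subset h_*^\Phi$. By the inclusions recalled
before Lemma \ref{cons}, it suffices to factor each $F$ of quasi-norm less than $1$ in
$L^1+h_*^\Phi$ [resp., $L^1+H^{\log}$] as a product of elements of bounded norm in
$H^1$ and $\bmo$ [resp., $\BMO$].

We first prove (i). By Lemma \ref{atom}(iv), $F=u+\sum_jb_j$ with $\|u\|_{L^1}\le1$ and
$\|V\|_{L_*^\Phi}\ls1$, where $V:=\sum_j\lambda_j\one_{B_j}$. A cube $B_j$ with
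$|B_j|\ge1$ contains, up to null sets, at least $c|B_j|$ dyadic cubes $I$ of side
length $1/2$. For $I\subset Q_k$, we have
$\operatorname{ess\,inf}_IV\ls\|V\one_{Q_k}\|_{L^\Phi}$. Therefore
$$\sum_{|B_j|\ge1}\lambda_j|B_j|\ls\sum_I\operatorname*{ess\,inf}_IV\ls1 .$$
We move these terms into $u$ and remove them from $V$. Then $\|u\|_{L^1}\ls1$, and every
remaining $b_j$ has mean zero. Let $U:=|u|+V$ and
$$\sigma_k:=\|u\one_{Q_k}\|_{L^1}+\|V\one_{Q_k}\|_{L^\Phi}+2^{-|k|}.$$
Then $\sum_k\sigma_k\ls1$ and $\int_{Q_k}\Phi(U/\sigma_k)\le2$. Since
$t^{1/2}\ls1+\Phi(t)$, Lemma \ref{major} applies to
$w:=\sum_k(U/\sigma_k)^{1/2}\one_{Q_k}$. It gives a function $g\ge1$ with
$\|g\|_{\bmo}\ls1$ and $2g\ge\log(e+U/\sigma_k)$ on $Q_k$. Consequently,
$$\int_{Q_k}\frac Ug\le2\sigma_k\int_{Q_k}\Phi\Big(\frac U{\sigma_k}\Big)\le4\sigma_k,$$
and \eqref{hyp} holds. Let $f_0$, $f_1$ and $\mu_k$ be given by Lemma \ref{div3}.

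On each $Q_k$, apply Lemma \ref{surg} to $f_0$, $g$ and $\mu_k$, and call the resulting
functions $\xi_k$ and $\eta_k$. Let $\xi:=\sum_k\xi_k$ and $\eta:=\sum_k\eta_k$. Then
$\sum_k\|\xi_k\|_{L^\infty}\ls1$ and $\|\eta\|_{L^\infty}\ls1$. Each
$\mu_k\one_{Q_k}+\xi_k$ has mean zero, so
$$f:=f_0+\xi=f_1+\sum_k(\mu_k\one_{Q_k}+\xi_k)$$
satisfies $\|f\|_{H^1}\ls1$. Also $\|g+\eta\|_{\bmo}\ls1$. The functions $\xi g$ and
$f\eta$ are integrable, and their sum is $f(g+\eta)-f_0g=0$. By Lemma \ref{cons}(i),
\begin{equation}\label{final}
f\times(g+\eta)=f_0\times g+\xi g+f\eta=F .
\end{equation}
This proves (i).

We now prove (ii). By Lemma \ref{atom}(iii), $F=u+\sum_jb_j$ as in Lemma \ref{div3},
with $\|u\|_{L^1}\le1$. Subadditivity gives $\int\theta(x,U(x))\,dx\ls1$. The function
$w(x):=U(x)^{1/2}/(e+|x|)$ satisfies $w\ls1+\theta(\cdot,U)$. Let $g_0$ be the function
which Lemma \ref{major} associates with $w$, and put
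$$g:=g_0+\log(e+|\cdot|),\qquad \sigma_k:=(e+|k|)^{-n-1}.$$
Then $\|g\|_{\BMO}+\int_{Q_0}g\ls1$, $g\ge\log(e+|\cdot|)$ and $2g\ge\log(e+U)$. Hence
$U/g\le3\theta(\cdot,U)$ and, on $Q_k$,
$$\log(e+U/\sigma_k)\le\log(e+U)+(n+1)\log(e+|k|)\ls g.$$
Thus \eqref{hyp} holds, and Lemma \ref{div3} gives $f_0$, $f_1$ and $\mu_k$ with
$\sum_k|\mu_k|\log(e+|k|)\ls1$.

Apply Lemma \ref{surg}, on $Q_0$ only, to $f_0$, $g$ and $\mu:=\sum_k\mu_k$. We obtain
functions $\xi$ and $\eta$ of bounded supremum norm, and
$$f:=f_0+\xi=f_1+\sum_k\mu_k(\one_{Q_k}-\one_{Q_0})+(\mu\one_{Q_0}+\xi).$$
Telescoping through the normalized indicator functions of doubling cubes gives
$\|\one_{Q_k}-\one_{Q_0}\|_{H^1}\ls\log(e+|k|)$. Therefore $\|f\|_{H^1}\ls1$. Finally,
$\|g+\eta\|_{\mathfrak C_0^+}\ls1$ and \eqref{final} holds as before. This proves (ii)
and completes the proof of Theorem \ref{T2}.
\end{proof}

\subsection{Products of $H^p$ and $\ca$ with $p\in(0,1)$}

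Let $X_p:=K^p+H^p_{W_p}$. By \eqref{sums}, $L^1+X_p=L^1+H^{\phi_p}$. We begin with an
elementary estimate. If $t\ge1$ and $B$ meets $B(0,t)$, then $R_B\le2(r_B+t)$. Hence
\begin{equation}\label{ball}
\frac{|B\cap B(0,t)|}{|B|}\ls\Big(\frac t{R_B}\Big)^n\quad(t\ge1),
\qquad\text{and so}\qquad\big\||B|^{-1}\one_B\big\|_{K^p}\ls1 ,
\end{equation}
where the second estimate uses $B\subset B(0,R_B)$.

\begin{theorem}\label{T3}
Let $p\in(0,1)$ and $\alpha:=1/p-1$.
\begin{itemize}
\item[\rm(i)] For any $f\in H^p$ and $g\in\ca$,
$\|f\times g\|_{X_p}\ls\|f\|_{H^p}\|g\|_{\mathfrak C_\alpha^+}$.
\item[\rm(ii)] If $n\alpha\notin\nn$, then $H^p\cdot\ca=X_p$ with equivalent quasi-norms.
\item[\rm(iii)] If $n\alpha\in\nn$, then there exist smooth functions
$g_1,\ldots,g_{n+3}\in\ca$ such that each $F\in X_p$ equals $\sum_if_i\times g_i$ with
$\sum_i\|f_i\|_{H^p}\ls\|F\|_{X_p}$.
\end{itemize}
\end{theorem}

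\begin{proof}
Let $\|g\|_{\mathfrak C_\alpha^+}\le1$ and let $a$ be a $p$-atom on $B$. By
\eqref{camp}, \eqref{grow} and Lemma \ref{atom}(ii), $\|aP_Bg\|_{H^p_{W_p}}\ls1$. Also
$|a(g-P_Bg)|\ls|B|^{-1}\one_B$, so this term is bounded in $K^p$ by \eqref{ball}.
Summing over an atomic decomposition proves (i).

For (ii) and (iii), use Lemma \ref{atom}(ii) to write
$F=u+\sum_j\lambda_j\omega(B_j)a_j$, where
$\|u\|_{K^p}^p+\sum_j|\lambda_j|^p\ls\|F\|_{X_p}^p$.

To prove (ii), we use setting (B). Let $y\in B(0,1)$. The terms of
$\Sigma(u(\cdot+y))$ with $\nu\ge3$ have sum $\ls\|u\|_{K^p}^p$. Those with $\nu\le2$
have sum $\ls[\cm(u\one_{B(0,5)})(y)]^p$. Moreover,
$$\omega(B_j)^p(|c_{B_j}-y|+r_{B_j})^{-sp}\ls1+|c_{B_j}-y|^{-sp}.$$
We integrate in $y$, using Kolmogorov's inequality and $sp<n$. This gives a point
$y\in B(0,1)$ for which
$$\Sigma(u(\cdot+y))+\sum_j|\lambda_j|^p\omega(B_j)^p(|c_{B_j}-y|+r_{B_j})^{-sp}
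\ls\|F\|_{X_p}^p.$$
By Lemma \ref{div1} and Proposition \ref{div2}, $F=f\times|\cdot-y|^s$ for some $f$ with
$\|f\|_{H^p}\ls\|F\|_{X_p}$. This proves (ii).

We turn to (iii), where $d=s$. For $1\le i\le n$, let $g_i(x):=x_i^s\ell(|x|)$. Then
\begin{equation}\label{gi}
|\partial^\beta g_i(x)|\ls(1+|x|)^{-1},\qquad|\beta|=s+1.
\end{equation}
To see that $g_i\in\ca$, use Taylor's formula if $r_B\le R_B/4$, and the bound
$|g_i(x)-x_i^s\ell(R_B)|\ls R_B^s$ on $B$ otherwise. Next, for $j\ge1$, let
$\chi_j:=\chi(2^{-j}\cdot)$, where $\chi$ is smooth, equals $1$ on $\{1/2\le|x|\le1\}$
and is supported in $\{0.4<|x|<1.1\}$. Let $\chi_0\in C_{\rm c}^\infty(B(0,1.1))$ equal
$1$ on $A_0$. Put
$$g_{n+1}:=\sum_{j\ \rm even}2^{js}\chi_j,\qquad
g_{n+2}:=\sum_{j\ \rm odd}2^{js}\chi_j,\qquad g_{n+3}:=1.$$
These functions belong to $\ca$, by \eqref{crit} applied to the sums over $j\ge1$.
Denote by $[F]$ the infimum of $(\sum_i\|f_i\|_{H^p}^p)^{1/p}$ over all representations
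$F=\sum_if_i\times g_i$. Since $[\,\cdot\,]^p$ is countably subadditive, (iii) follows
from Steps 1 and 4 below.

\emph{Step 1: $[u]\ls\|u\|_{K^p}$.} We may assume that $u$ is supported in some $A_j$.
One of $g_{n+1}$ and $g_{n+2}$, say $g$, equals $2^{js}$ on $A_j$ and vanishes on
$2^j\Omega$, where $\Omega:=\{1.1<|x|<1.6\}$. Use \eqref{interp} with a fixed set
$\mathcal E\subset\Omega$ to find a measure $\sigma$ on $2^j\mathcal E$ which agrees
with $2^{-js}u$ on $\cp_s$. Then $(2^{-js}u-\sigma)\times g=u$, and Lemma
\ref{elem}(ii) gives $\|2^{-js}u-\sigma\|_{H^p}\ls\|u\|_{L^1}$.

\emph{Step 2: if $t\ge4$ and $v\in L^1$ has mean zero and vanishes outside
$\{t/4\le|x|<t\}$, then $[v]\ls\|v\|_{L^1}/\ell(t)$.} Partition $\rn$ into measurable
sets $\Gamma_1,\ldots,\Gamma_n$ with $|x_i|\ge|x|/\sqrt n$ on $\Gamma_i$. Let
$$v_i:=x_i^{-s}v\one_{\Gamma_i}
-t^{-s}\Big(\int_{\Gamma_i}v\Big)\delta_{(t,\ldots,t)}.$$
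This measure has total variation $\ls t^{-s}\|v\|_{L^1}$. Moreover,
$\la v_i,x_i^s\ra=0$ and $\sum_ix_i^sv_i=v$. Consider the distributions
$\partial_i^l\delta_{tk}$ with $0\le l<s$, $k\in\{0,\ldots,s\}^n$ and $k_i=0$. The only
elements of $\cp_s$ annihilated by all of them are the multiples of $x_i^s$. Hence some
linear combination $Z_i$ of them agrees with $v_i$ on $\cp_s$. By scaling, the
coefficient of $\partial_i^l\delta_{tk}$ can be taken $\ls t^{l-s}\|v\|_{L^1}$. By
Lemma \ref{elem}(ii), $f_i:=v_i-Z_i$ satisfies $\|f_i\|_{H^p}\ls\|v\|_{L^1}$. Since
$x_i^sZ_i=0$,
$$\ell(t)v=\sum_{i=1}^nf_i\times g_i+\big(\ell(t)-\ell(|\cdot|)\big)v.$$
The last term has $K^p$ quasi-norm $\ls\|v\|_{L^1}$, so Step 1 completes Step 2.

\emph{Step 3: if $\int b=0$ and $|b|\le\ell(R_B)|B|^{-1}\one_B$, then $[b]\ls1$.} Let
$J$ be the least integer with $2^J\ge R_B$. Put
$w_j:=|A_j|^{-1}\one_{A_j}\int_{B(0,2^j)}b$ and $w_{-1}:=0$. Then
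$b=\sum_{j=0}^Jv_j$, where $v_j:=b\one_{A_j}+w_{j-1}-w_j$ has mean zero. By
\eqref{ball},
$$\|v_j\|_{L^1}\ls2^{(j-J)n}\ell(2^J)\ls2^{(j-J)n}(1+J-j)\ell(2^j).$$
Apply Step 1 for $j\le1$ and Step 2 for $j\ge2$, and sum the $p$-th powers.

\emph{Step 4: if $a$ is a $p$-atom on $B=B(c,r)$ and $b:=\omega(B)a$, then $[b]\ls1$.}
Write $R:=R_B$, so that $|b|\ls(R/r)^s\ell(R)|B|^{-1}\one_B$. Fix a small
$\epsilon>0$ depending only on $n$. If $r\ge\epsilon R$, Step 3 applies. If
$r<\epsilon R$ and $|c|\le1$, then $\omega(B)\ls1$ and we use $g_{n+3}$.

In the remaining case, there is an $i$ with $|x_i|\sim R$ on $B$. On $B$ we then have
$|g_i|\sim\omega(B)$ and $|\partial^\beta(1/g_i)|\ls R^{-|\beta|}/\omega(B)$. Let $P$
and $\widetilde P$ be the Taylor polynomials of degree $s$ at $c$ of $1/g_i$ and $g_i$,
respectively. Using \eqref{gi}, we find that, on $B$,
$$|P|\ls\frac1{\omega(B)},\qquad|g_i-\widetilde P|\ls\frac{r^{s+1}}R,\qquad
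|1-P\widetilde P|\ls\Big(\frac rR\Big)^{s+1}.$$
Now write
$$b=(bP)g_i+bP(\widetilde P-g_i)+b(1-P\widetilde P).$$
Here $\|bP\|_{H^p}\ls1$. The second term is $O(|B|^{-1}\one_B)$, so it is covered by
\eqref{ball} and Step 1. The third is $O(\ell(R)|B|^{-1}\one_B)$ and has mean zero,
because $P\widetilde P$ has degree at most $2d$. It is thus covered by Step 3. This
proves (iii) and completes the proof of Theorem \ref{T3}.
\end{proof}

The restriction $n\alpha\notin\nn$ in Theorem \ref{T3}(ii) cannot be dropped in general.

\begin{proposition}\label{P}
If $n=1$ and $s\in\nn$, then $H^p\cdot\ca\subsetneqq X_p$.
\end{proposition}

\begin{proof}
Fix real functions $a,b\in C_{\rm c}^\infty((1/2,1))$ such that $a\ne0$, the moments of
$a$ vanish up to order $2s$, $b\ge0$ and $\int b=1$. Let $J_k:=2^{8k}$, $N_k:=2^{6k}$ and
$$F:=\sum_{k\ge1}2^{-k}\big(J_k\,a_{2^{J_k}}+b_{2^{J_k-N_k}}\big).$$
The terms containing $a$ sum to an element of $H^p_{W_p}$ by Lemma \ref{atom}(ii), and
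the others to an element of $K^p$. Suppose that $F=f\times g$ with $f\in H^p$ and
$g\in\ca$. Constants below may depend on $f$ and $g$, and we write $J$ and $N$ for $J_k$
and $N_k$.

Let $c_j$ be the coefficient of $x^s$ in $P_{B(0,2^j)}g$. The argument leading to
\eqref{grow} shows that $|c_{j+1}-c_j|\ls1$ and that $|g(x)-c_jx^s|\ls2^{js}$ for
$|x|\le2^j$, $j\ge0$. Thus $|c_J|\ls J$, and the function $2^{-Js}g(2^J\cdot)$ has
$\mathfrak C_\alpha^+$ norm $\ls1+|c_J|$. By scaling,
$$2^{-k}J\|a\|_{L^2}^2=\la f,g\,a(2^{-J}\cdot)\ra
\ls\|g\,a(2^{-J}\cdot)\|_{\ca}\ls1+|c_J|.$$
Since $N=o(2^{-k}J)$, we obtain, uniformly as $k\to\infty$,
$$g(x)=c_Jx^s(1+o(1))\qquad\text{for }2^{J-2N-1}\le|x|\le2^J.$$
In particular, $g$ has no zero there for large $k$. If $\phi\in C_{\rm c}^\infty$ is
supported where $g\neq0$, then $\phi/g\in\Lambda_s$. Testing $F=f\times g$ against
mollifications of $\phi/g$ and using \eqref{weak} gives $\la f,\phi\ra=\int F\phi/g$.

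Let $\zeta\in C_{\rm c}^\infty((-1,1))$ equal $1$ on $[-1/2,1/2]$, and put
$\mu_j:=\la f,x^s\zeta(2^{-j}x)\ra$. If $f^*\in L^p$ is the grand maximal function of
$f$, then $|\mu_j|\ls2^{j/p}\inf_{A_j}f^*$. Hence $\sum_{j\ge0}|\mu_j|^p<\infty$. On the
other hand, for $1\le l<N$,
$$\mu_{J-N+l}-\mu_{J-N-l}=2^{-k}\int b_{2^{J-N}}(x)\frac{x^s}{g(x)}\,dx
=\frac{2^{-k}}{c_J}(1+o(1)).$$
As $p\le1/2$, it follows that
$\sum_j|\mu_j|^p\gtrsim N(2^{-k}/J)^p\ge2^{3k/2}$ for all large $k$. This contradiction
completes the proof.
\end{proof}

\section{Optimal target spaces and div-curl estimates}\label{s5}

The factorization theorems determine all admissible targets, without any assumption on
their topology or on the bilinearity of the decomposition.

\begin{corollary}\label{C}
Let $p\in(0,1)$, and let $(X,Y,\cy_0)$ be one of the triples
$$(h^p,\Lambda_{n\alpha},H^p),\quad(H^p,\Lambda_{n\alpha},H^p),\quad(H^p,\ca,H^{\phi_p}),$$
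$$(h^1,\bmo,H_*^\Phi),\quad(H^1,\bmo,H_*^\Phi),\quad(H^1,\BMO,H^{\log}).$$
A linear subspace $\cy$ of $\cs'$ satisfies $X\cdot Y\subset L^1+\cy$ if and only if
$\cy_0\subset L^1+\cy$.
\end{corollary}

\begin{proof}
By Theorems \ref{T1}, \ref{T2} and \ref{T3}, together with \eqref{sums}, we have
$L^1+\operatorname{span}(X\cdot Y)=L^1+\cy_0$ in each case.
\end{proof}

\begin{remark}
We can now answer the questions in \cite[Remarks 4.15, 4.32 and 4.42]{YYZ}.
\begin{itemize}
\item[(i)] The spaces $h^{\Phi_p}$ and $H^{\Phi_p}$ are not the smallest targets. By
Theorem \ref{T1}(ii), both can be replaced by their proper subspace $H^p$.
\item[(ii)] The space $H_*^\Phi$ is not the smallest target in the literal sense either,
but for a trivial reason. Let $a\in C_{\rm c}^\infty$ be real, with mean zero and
$\|a\|_{L^2}=1$. Moving $\la T(f,g),a\ra a$ from $T(f,g)$ to $S(f,g)$ gives a bounded
bilinear decomposition with target $\{F\in H_*^\Phi:\ \la F,a\ra=0\}$. The same device
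applies to the other targets, so they should be compared modulo $L^1$. In that sense,
Corollary \ref{C} shows that $H^p$, $H_*^\Phi$, $H^{\log}$ and $H^{\phi_p}$ are the
smallest ones.
\end{itemize}
\end{remark}

\begin{remark}
Let $p\in(0,1)$. By \eqref{mult}, any vector fields $\mathbf F\in h^p(\rn;\rn)$ and
$\mathbf G\in\Lambda_{n\alpha}(\rn;\rn)$ satisfy
$$\|\mathbf F\cdot\mathbf G\|_{h^p}\ls
\|\mathbf F\|_{h^p(\rn;\rn)}\|\mathbf G\|_{\Lambda_{n\alpha}(\rn;\rn)}.$$
Thus the div-curl estimate \cite[Theorem 6.7]{YYZ} holds with $h^p$ in place of
$h^{\Phi_p}$, and with no assumption on the curl or on the divergence.
\end{remark}

\end{document}
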